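\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Yang's theorem on Yau's Cohn-Vossen problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Bo Yang's theorem that
$U(n)$ invariant K\"ahler metrics with nonnegative bisectional
curvature violate the Cohn-Vossen type bounds proposed by Yau. The
argument uses one concave function, the momentum profile of the
metric.
\end{abstract}

\maketitle

\section{Introduction}

Problem 9 of Yau's list \cite{Yau} seeks an extension of the
Cohn-Vossen inequality to higher dimensions.

\begin{question}\label{Q}
Let $M$ be a complete manifold of real dimension $m$ with nonnegative
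Ricci curvature, and write $\sigma_k$ for the $k$-th elementary
symmetric function of its Ricci eigenvalues. Must
$s^{2k-m}\int_{B(s)}\sigma_k$ stay bounded as the radius $s$ of a
geodesic ball with fixed center tends to infinity?
\end{question}

Yang \cite{Yang} answered this negatively for $m=2n$ and
$2\le k\le n$, using $U(n)$ invariant K\"ahler metrics on
$\mathbb C^n$ with nonnegative bisectional curvature. For $k=n$ every
complete nonflat metric of this kind is a counterexample. For
$2\le k<n$ there are counterexamples with bounded curvature and
Euclidean volume growth. The case $k=1$, which is not considered
here, has recently been answered negatively in \cite{HZ} and
\cite{Xu}.

In this note we reprove both of Yang's assertions (see Theorem
\ref{main}). His proof extends two parametrizations of Wu and Zheng
\cite{WZ}, by functions $\xi$ and $F$, to nonnegative curvature. It
divides the metrics into three classes, one of which needs a separate
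computation, and then estimates the curvature in terms of $F$. We use
the moment map $v$ as the radial variable instead. The volume form is
then a multiple of $d(v^n)$ for every metric, and the curvature is
\emph{linear} in the momentum profile $\phi(v)$. No classification is
needed, the key lower bound is the monotonicity of $\phi(v)/v$, and
the example is obtained by prescribing its radial curvature
$-\phi''$. We also obtain a growth rate which is optimal up to a
logarithmic factor (see Proposition \ref{upper}).

The choice of the two terms of $\sigma_k$ to be estimated, and the
idea of concentrating the radial curvature on thin shells, are
Yang's. The momentum profile is a standard tool. Our contribution is
the shorter argument that results from combining them.

\section{The momentum profile}

The facts in this section are known. The momentum description of
Calabi's ansatz \cite{Calabi} is due to Koiso and Sakane \cite{KS} and
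to Hwang and Singer \cite{HS}. The curvature of $U(n)$ invariant
metrics was studied by Klembeck \cite{K} and by Wu and Zheng
\cite{WZ}. For curvature formulas and positivity criteria in terms of
the profile, see Yang and Zheng \cite{YZ} and Wang \cite{Wang}. We
prove what we need, so that no result of these papers is used.

Let $n\ge2$, $r=|z|^2$ and $t=\log r$. A $U(n)$ invariant K\"ahler
form on $\mathbb C^n$ can be written as
$\omega=\frac{\sqrt{-1}}2\partial\bar\partial p(r)$ with
$p\in C^\infty[0,\infty)$. Put
\[
P(t)=p(e^t),\qquad v=\dot P,\qquad \phi=\dot v,
\]
where a dot denotes $d/dt$. The matrix
$g_{i\bar j}=p_r\delta_{ij}+p_{rr}\bar z_iz_j$ has eigenvalue $\phi/r$
in the complex radial direction and $v/r$ in the other $n-1$
directions. Hence $v$ increases strictly from $0$ to some
$V\le\infty$. We regard $\phi$ as a positive function of $v\in(0,V)$,
called the \emph{profile}. A prime denotes $d/dv$, so that
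$d/dt=\phi\,d/dv$. Both eigenvalues tend to $p_r(0)>0$ at the origin,
and therefore
\begin{equation}\label{origin}
\lim_{v\to0}\phi(v)/v=1.
\end{equation}

Rays from the origin are orthogonal to the spheres $r=\text{const}$
and have length element $\frac12\sqrt\phi\,dt$. Also
$\det g=\phi v^{n-1}/r^n$. Thus the distance $s$ from the origin, and
the integral of a radial function $f$ over the geodesic ball $B(s)$
about the origin, are given by
\begin{equation}\label{sv}
s=\int_0^v\frac{d\tau}{2\sqrt{\phi(\tau)}},\qquad
\int_{B(s)}f\,\omega^n=n\pi^n\int_0^v f(\tau)\,\tau^{n-1}\,d\tau .
\end{equation}
The metric is complete if and only if $s\to\infty$ as $v\to V$.

\begin{proposition}[\textbf{Curvature in terms of the profile}]
\label{curv}
At each point $z\ne0$ there is a unitary frame in which, for
$X=(a,x)$ and $Y=(b,y)$ in $\mathbb C\oplus\mathbb C^{n-1}$,
\begin{equation}\label{R}
R(X,\bar X,Y,\bar Y)=A|ab|^2+B|ay+bx|^2
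+\frac C2\bigl(|x|^2|y|^2+|\langle x,y\rangle|^2\bigr),
\end{equation}
where
\begin{equation}\label{ABC}
A=-\phi'',\qquad B=-\Bigl(\frac\phi v\Bigr)',\qquad
C=\frac2v\Bigl(1-\frac\phi v\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Use the holomorphic coordinates $z=e^{w_1}(1,w)$, where
$w=(w_2,\dots,w_n)$. By symmetry it suffices to compute at $w=0$. We
have $t=t_0+\log(1+|w|^2)$ with $t_0=w_1+\bar w_1$, so Taylor's
formula gives
\[
P(t)=P(t_0)+v|w|^2+\tfrac12(\phi-v)|w|^4+O(|w|^6),
\]
with $v$ and $\phi$ evaluated at $t_0$. In particular
$g=\operatorname{diag}(\phi,v,\dots,v)$ at $w=0$. For vectors
$X=(a,x)$ and $Y=(b,y)$ with constant coefficients in these
coordinates, the usual formula for K\"ahler curvature reads
\[
R(X,\bar X,Y,\bar Y)=-\partial_{\bar X}\partial_{\bar Y}H
+\sum_{q=1}^n\frac{|\partial_{\bar q}H|^2}{g_{q\bar q}},
\qquad H=\partial_X\partial_YP .
\]
Only antiholomorphic derivatives are applied to $H$, so we may discard
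all multiples of $w_2,\dots,w_n$. With
$\langle x,w\rangle=\sum x_i\bar w_i$, what remains of $H$ is
\[
\phi\,ab+\phi\,\langle ay+bx,w\rangle
+(\phi-v)\langle x,w\rangle\langle y,w\rangle .
\]
Consequently $R(X,\bar X,Y,\bar Y)$ equals
\[
\Bigl(\frac{\dot\phi^2}{\phi}-\ddot\phi\Bigr)|ab|^2
+\Bigl(\frac{\phi^2}{v}-\dot\phi\Bigr)|ay+bx|^2
+(v-\phi)\bigl(|x|^2|y|^2+|\langle x,y\rangle|^2\bigr).
\]
Passing to the unitary frame divides the three coefficients by
$\phi^2$, $\phi v$ and $v^2$. Substituting $\dot\phi=\phi\phi'$ and
$\ddot\phi=\phi(\phi')^2+\phi^2\phi''$ gives \eqref{ABC}.
\end{proof}

\begin{proposition}[\textbf{Nonnegative curvature is concavity}]
\label{concave}
The bisectional curvature is nonnegative if and only if $\phi$ is
concave. In that case $A,B,C\ge0$, and if the metric is complete then
$V=\infty$.
\end{proposition}

\begin{proof}
Taking $x=y=0$ in \eqref{R} shows that $\phi''\le0$ is necessary.
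Conversely, if $\phi$ is concave, then by \eqref{origin} the quotient
$\phi/v$ is nonincreasing and at most $1$. So $A,B,C\ge0$ and
\eqref{R} is nonnegative. The origin is covered by continuity.
Finally, if $V<\infty$, a positive concave function on $(0,V)$ is at
least a positive multiple of $\min(v,V-v)$. Then $s$ is bounded by
\eqref{sv}, and the metric is incomplete.
\end{proof}

\section{Counterexamples to Question \ref{Q}}

As in \cite{Yang}, we write $\overline{\mathcal M}_n$ for the set of
complete $U(n)$ invariant K\"ahler metrics on $\mathbb C^n$ whose
bisectional curvature is nonnegative. Its nonflat members with
Euclidean volume growth form the class $S_1$. The following statement
contains Yang's main theorem (Theorem 3.4 in the arXiv version of
\cite{Yang}).

\begin{theorem}\label{main}
Let $n\ge2$.

{\rm(1)} For every nonflat $\omega\in\overline{\mathcal M}_n$ we have
$\int_{B(s)}\sigma_n\,\omega^n\to\infty$ as $s\to\infty$.

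{\rm(2)} There are a metric $\omega\in S_1$ with bounded curvature and
a constant $c_0>0$ such that, for all $2\le k\le n$ and all large $s$,
\[
\frac1{s^{2n-2k}}\int_{B(s)}\sigma_k\,\omega^n
\ge\frac{c_0\,s^2}{(\log s)^2}.
\]
\end{theorem}

\begin{proof}
Let $\omega\in\overline{\mathcal M}_n$ be nonflat. Tracing \eqref{R}
over $Y$ gives $Ric(X,\bar X)=\lambda|a|^2+\mu|x|^2$, where
\begin{equation}\label{ric}
\lambda=A+(n-1)B\ge A\ge0,\qquad \mu=B+\tfrac n2C\ge C\ge0 .
\end{equation}
The real Ricci tensor thus has the eigenvalue $2\lambda$ twice and the
eigenvalue $2\mu$ with multiplicity $2n-2\ge n$. Keeping a single term
of the symmetric function, we get
\begin{equation}\label{terms}
\sigma_n\ge C^n,\qquad \sigma_k\ge A^2C^{k-2}\quad(2\le k\le n).
\end{equation}
Since $\omega$ is not flat, $\phi/v$ is not identically $1$. It is
nonincreasing and at most $1$, so by \eqref{ABC} there are $c,v_0>0$
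such that
\begin{equation}\label{lower}
C\ge c/v\qquad\text{for } v\ge v_0 .
\end{equation}

(\textbf{Part 1}) By Proposition \ref{concave} we have $V=\infty$.
Hence \eqref{sv}, \eqref{terms} and \eqref{lower} give
\[
\int_{\mathbb C^n}\sigma_n\,\omega^n
\ge n\pi^nc^n\int_{v_0}^\infty\frac{dv}{v}=\infty .
\]

(\textbf{Part 2}) The intervals $I_j=[2^j,\,2^j+\frac1{4j^2}]$,
$j\ge1$, have total length $\pi^2/24<\frac12$. So we can choose a
smooth function $\alpha:[0,\infty)\to[0,1]$ with
\[
\alpha=0\text{ on }[0,1],\qquad \alpha=1\text{ on every }I_j,\qquad
\int_0^\infty\alpha\le\tfrac12 .
\]
Define $\phi$ by $\phi''=-\alpha$, $\phi(0)=0$ and $\phi'(0)=1$. Then
$\frac12\le\phi'\le1$ and $v/2\le\phi\le v$, with $\phi=v$ on $[0,1]$.

The function $t=\int_1^vd\tau/\phi(\tau)$ is a diffeomorphism of
$(0,\infty)$ onto $\mathbb R$, equal to $\log v$ for $v\le1$. Let
$P(t)$ be the primitive of its inverse $v(t)$ that equals $e^t$ for
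$t\le0$. Then $\omega=\frac{\sqrt{-1}}2\partial\bar\partial
P(\log|z|^2)$ is Euclidean on the unit ball, and it is a smooth
K\"ahler form on $\mathbb C^n$ with profile $\phi$.

By \eqref{sv} we have $v\le s^2\le2v$, so $\omega$ is complete and
has Euclidean volume growth. It is nonflat, and its bisectional
curvature is nonnegative because $\phi$ is concave. Thus
$\omega\in S_1$. Moreover $A=\alpha\le1$, while $B$ and $C$ vanish for
$v\le1$ and are at most $1/v$ everywhere. Since \eqref{R} determines
the curvature tensor by polarization, the curvature is bounded.

Given a large $s$, choose the integer $j$ with
$2^{j+2}\le s^2<2^{j+3}$. On the shell $\{v\in I_j\}$ we have
$v<2^{j+1}\le s^2/2$, so this shell lies in $B(s)$. There $A=1$, and
\eqref{terms} and \eqref{lower} give $\sigma_k\ge(c/v)^{k-2}$.
Therefore
\[
\int_{B(s)}\sigma_k\,\omega^n
\ge n\pi^nc^{k-2}\int_{I_j}v^{n-k+1}\,dv
\ge n\pi^nc^{k-2}\,\frac{2^{j(n-k+1)}}{4j^2}.
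\]
As $2^j>s^2/8$ and $j\le2\log_2s$, this proves (2).
\end{proof}

Yang also showed that the bound in Question \ref{Q} does hold on
$\overline{\mathcal M}_n$ when $\sigma_k\,\omega^n$ is replaced by
$Ric^k\wedge\omega^{n-k}$ (Theorem 3.6 in the arXiv version of
\cite{Yang}). In the variable $v$ this integral can be evaluated
exactly. It follows that the power $s^2$ in Theorem \ref{main} cannot
be increased. We normalize the Ricci form as
$Ric=\frac{\sqrt{-1}}2\sum R_{i\bar j}\,dz_i\wedge d\bar z_j$.

\begin{proposition}\label{upper}
Let $\omega\in\overline{\mathcal M}_n$. For $1\le k\le n$,
\[
\int_{B(s)}Ric^k\wedge\omega^{n-k}\le\pi^nn^ks^{2n-2k}.
\]
If $\omega$ has bounded curvature and $2\le k\le n$, then
$s^{2k-2n}\int_{B(s)}\sigma_k\,\omega^n=O(s^2)$.
\end{proposition}

\begin{proof}
Put $u=n-\phi'-(n-1)\phi/v$. By \eqref{ABC} and \eqref{ric} we have
$\lambda=u'$ and $\mu=u/v$. In particular $u\ge0$, and $u\to0$ at the
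origin. A positive concave function on $(0,\infty)$ is nondecreasing,
so $u\le n$. Also $\phi\le v$ gives $v\le s^2$. Now
\begin{equation}\label{wedge}
Ric^k\wedge\omega^{n-k}
=\Bigl(\frac kn\lambda\mu^{k-1}+\frac{n-k}n\mu^k\Bigr)\omega^n
=\frac{(u^kv^{n-k})'}{nv^{n-1}}\,\omega^n .
\end{equation}
By \eqref{sv}, its integral over $B(s)$ is
$\pi^nu^kv^{n-k}\le\pi^nn^ks^{2n-2k}$.

For $k\ge2$, the function $\sigma_k$ is a linear combination of
$\lambda^2\mu^{k-2}$, $\lambda\mu^{k-1}$ and $\mu^k$. If $\lambda$ and
$\mu$ are bounded, $\sigma_k$ is therefore at most a constant times
$\lambda\mu^{k-2}+\mu^{k-1}$. By \eqref{wedge}, $\sigma_k\,\omega^n$
is then at most a constant times $Ric^{k-1}\wedge\omega^{n-k+1}$, and
the first assertion applies.
\end{proof}

\begin{remark}
In the notation of \cite{WZ} and \cite{Yang}, one has $v=rf$,
$\phi=rh$ and $\xi=1-\phi'$. The metric of Theorem \ref{main}{\rm(2)}
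satisfies $\xi(+\infty)=\int_0^\infty\alpha\in(0,\frac12]$, in
agreement with Yang's description of $S_1$ by $0<\xi(+\infty)<1$.
\end{remark}

\end{document}
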